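\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\KB{\mathbb{K}}
\def\B{\mathbb{B}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\bm{\bar m}
\def\bn{\bar n}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\Area}{Area}

\begin{document}

\title{The first conformal eigenvalue of long Klein bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The maximum of the first area-normalized Laplace eigenvalue is computed in every conformal class on the Klein bottle whose modulus is at least that of Lawson's bipolar surface. The maximal metric is unique up to scaling and translation, and its conformal factor is a sum of two Lam\'e potentials in different variables. Except in Lawson's class, it has no continuous symmetry. The proof combines the monotonicity of an elliptic period map with an explicit family of test maps into the $3$-sphere.
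\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the {\it first conformal eigenvalue} \cite{CE} of a closed surface $M$ with a conformal class $c$,
$$\Lambda_1(M,c)=\sup_{g\in c}\lambda_1(g)\Area(g),$$
where $\lambda_1(g)$ is the least positive eigenvalue of the Laplacian. The supremum is attained, possibly with conical singularities \cite{Pe}, and the maximal metrics are energy densities of harmonic maps into spheres \cite{EI}. Its value is $8\pi$ on the sphere \cite{He} and $12\pi$ on the projective plane \cite{LY}. On the torus, El Soufi, Ilias and Ros \cite{EIR} computed it along an arc of conformal classes. For the other classes, Morozov \cite{Mo} constructed critical metrics of revolution and conjectured their maximality. Mukherjee \cite{Mu} recently proved this conjecture by showing that every maximal metric on a torus is invariant under a circle of translations.

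The conformal classes on the Klein bottle are represented by the flat surfaces
$$\KB_b=\R^2/\big\langle (x,y)\mapsto(x+2\pi,y),\ (x,y)\mapsto(\pi-x,y+b)\big\rangle,\qquad b>0 .$$
Each carries a circle of isometries, the translations in $y$. We write $\Lambda_1(b)$ for the first conformal eigenvalue of $\KB_b$. Let $K$, $E$ and $\Pi$ denote the complete elliptic integrals. By the work of Jakobson, Nadirashvili and Polterovich \cite{JNP} and of El Soufi, Giacomini and Jazar \cite{EGJ}, completed in \cite{CKM}, the largest value of $\Lambda_1(b)$ is $12\pi E(8/9)$. It is attained by a metric of revolution, Lawson's bipolar surface $\widetilde\tau_{3,1}$, whose modulus is
$$b_0=\pi^2/K(1/4)\approx 5.855 .$$
Girouard \cite{Gi} proved that the upper limit of $\Lambda_1(b)$ is at most $8\pi$ as $b\to\infty$ and at most $12\pi$ as $b\to0$. To our knowledge, $\Lambda_1(b)$ has not been computed for any $b\ne b_0$. We call $\KB_b$ {\it long} if $b\ge b_0$, and we solve the problem for all long Klein bottles. There are three main results.
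\medskip

\noindent{\bf Theorem A.} {\it For every $b\ge b_0$ there is exactly one pair $(m,n)$ with $m>0$, $n\ge0$ and $m+n<1$ such that
\begin{gather}
b\sqrt m\,K(m)=\pi\sqrt{1-n}\,K(n),\label{c1}\\
(1-n)\sqrt{\frac{1-m}{m(1-m-n)}}\ \Pi\Big(\frac{-mn}{1-m-n},n\Big)=\pi .\label{c2}
\end{gather}
Moreover, $n=0$ if and only if $b=b_0$. With $\alpha=2K(m)/\pi$ and $\beta=2K(n)/b$,
$$g_b=\big(\alpha^2+\beta^2-2\alpha^2m\sn^2(\alpha x,m)-2\beta^2n\sn^2(\beta y,n)\big)(dx^2+dy^2)$$
is a smooth metric on $\KB_b$ and $\lambda_1(g_b)=1$. This eigenvalue has multiplicity four if $b>b_0$ and five if $b=b_0$.}
\medskip

\noindent{\bf Theorem B.} {\it Let $b\ge b_0$ and let $(m,n)$ be as in Theorem A. Then
\begin{equation}\label{value}
\Lambda_1(b)=\frac{8b}{\pi}K(m)\big(2E(m)-K(m)\big)+\frac{8\pi}{b}K(n)\big(2E(n)-K(n)\big).
\end{equation}
The metrics attaining $\Lambda_1(b)$ are exactly the constant multiples of the translates of $g_b$ in $y$.}
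\medskip

\noindent{\bf Theorem C.} {\it The following statements hold.

\noindent$\bullet$ If $b>b_0$, a maximal metric on $\KB_b$ has a finite isometry group, and so does its lift to the orientable double cover.

\noindent$\bullet$ $\Lambda_1$ is strictly decreasing on $[b_0,\infty)$ and smooth on $(b_0,\infty)$, with derivative $-2\pi(\alpha^2-\beta^2)$.

\noindent$\bullet$ The right derivative of $\Lambda_1$ at $b_0$ is $-6K(1/4)^2/\pi$. Hence $\Lambda_1$ is not differentiable at its maximum point.}
\medskip

The classes with $b<b_0$ are not treated here, and for them the problem remains open.

By Theorem C, the symmetry theorem of \cite{Mu} for tori is false for Klein bottles, so the problem cannot be reduced to metrics of revolution. We prove the upper bound directly. The metric $g_b$ comes from a harmonic map $\KB_b\to{\rm S}^3\subset\C\times\R^2$, which is the only closed member of an arc of quasi-periodic harmonic maps. We move each member by conformal transformations in the directions of $\R^2$, and then close it by changing the phase of its complex component. The resulting family contains a map with zero mean for any given area measure. An algebraic identity and a differential inequality for the period map show that no map of the family has more energy than the harmonic one. Centering by conformal transformations is due to Hersch \cite{He}, and its effect on the energy of harmonic maps was studied by El Soufi \cite{El}. Karpukhin and Stern \cite{KS} characterized $\Lambda_1$ as a min-max value over general families of this kind.
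\medskip

Section 2 fixes notation and proves two lemmas. Section 3 constructs the quasi-periodic harmonic maps. Section 4 studies their period map and proves Theorem A. Theorem B is proved in Section 5. Section 6 contains the proof of Theorem C and a description of the two ends of the family $g_b$.
\medskip

Elliptic functions and integrals are written in terms of the parameter, that is, the square of the modulus; our reference is \cite{BF}. We abbreviate $\bm=1-m$ and $\bn=1-n$. The operators $\nabla$ and $\Delta=\partial_x^2+\partial_y^2$ are the flat ones. An integral without limits or measure is taken over $[0,2\pi]\times[0,b]$ with respect to $dx\,dy$, and the {\it energy} of a map $\Psi$ is $\int|\nabla\Psi|^2$.

\section{Preliminaries}

\subsection{Elliptic functions and integrals}
For $0<m<1$ we have
\begin{equation}\label{KE}
\frac{dK}{dm}=\frac{E-\bm K}{2m\bm},\qquad \frac{dE}{dm}=\frac{E-K}{2m},\qquad \bm<\frac EK<1,
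\end{equation}
and therefore
\begin{equation}\label{logK}
\frac{d}{dm}\log(mK^2)=\frac{E/K}{m\bm}>0,\qquad \frac{d}{dm}\log(\bm K^2)=-\frac{1-E/K}{m\bm}<0 .
\end{equation}
The integral $\Pi(\nu,n)=\int_0^{\pi/2}(1-\nu\sin^2\phi)^{-1}(1-n\sin^2\phi)^{-1/2}d\phi$ satisfies
$$\partial_\nu\Pi=\frac{\nu E+(n-\nu)K+(\nu^2-n)\Pi}{2\nu(n-\nu)(\nu-1)},\qquad \partial_n\Pi=\frac{E/\bn-\Pi}{2(n-\nu)},$$
where $K=K(n)$ and $E=E(n)$. For $\nu<0$ put $\sigma=\sqrt{(1-\nu)(1-n/\nu)}$. Then $\Pi$ cancels from the derivatives of $\sigma\Pi$:
\begin{equation}\label{dPi}
\partial_\nu(2\sigma\Pi)=\frac{E-(1-n/\nu)K}{\nu\sigma},\qquad \partial_n(2\sigma\Pi)=\frac{\sigma E}{\bn(n-\nu)} .
\end{equation}
The functions $\dn$, $\cn$ and $\sn$ with parameter $m$ are eigenfunctions of the Lam\'e operator $-d^2/du^2+2m\sn^2u$, with eigenvalues $m$, $1$ and $1+m$ respectively. The mean of $\dn^2$ over a period is $E/K$.

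\begin{lemma}\label{avg}
Let $0<m\le1/4$ and $f=A_1\sn(u,m)+A_2\cn(u,m)$, where $A^2=A_1^2+A_2^2<1$. Then
$$\frac1{1-A^2}\le\frac{\int_0^{4K}(1-f)^{-2}\dn^2u\,du}{\int_0^{4K}\dn^2u\,du}\le\frac1{(1-A^2)^2}.$$
\end{lemma}

\begin{proof}
Put $\phi=\am u$. Then $f=A\cos(\phi-\phi_0)$ and $\dn^2u\,du=(1-m\sin^2\phi)^{1/2}d\phi$. This weight is $\pi$-periodic and takes values in $[\sqrt3/2,1]$. So the quotient in the statement is $1+\langle q\rangle$, where $\langle q\rangle$ is the weighted mean of
$$q=\tfrac12\big((1-f)^{-2}+(1+f)^{-2}\big)-1\ge0 .$$
The unweighted mean $\bar q$ of $q$ in $\phi$ satisfies $1+\bar q=(1-A^2)^{-3/2}$, and $\frac{\sqrt3}2\bar q\le\langle q\rangle\le\frac2{\sqrt3}\bar q$. By Bernoulli's inequality,
\[(1+\bar q)^{2/3}\le1+\tfrac23\bar q\le1+\langle q\rangle\le1+\tfrac43\bar q\le(1+\bar q)^{4/3}.\qedhere\]
\end{proof}

\subsection{Centering}
Let $\B\subset\R^2$ be the open unit disc, and write the points of ${\rm S}^2$ as $(h,v)\in\R\times\R^2$. For $a\in\B$ define $T_a(h,v)=(h_a,v_a)$ by
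$$h_a=\frac{\sqrt{1-|a|^2}\,h}{1-a\cdot v},\qquad v_a=\frac{v_\parallel-a+\sqrt{1-|a|^2}\,v_\perp}{1-a\cdot v},$$
where $v_\parallel$ and $v_\perp$ are the components of $v$ parallel and orthogonal to $a$. The map $T_a$ is a conformal transformation of ${\rm S}^2$. It multiplies the round metric by $(1-|a|^2)(1-a\cdot v)^{-2}$. We need the following form of the conformal barycenter \cite{DE,He}.

\begin{lemma}\label{center}
Let $\mu$ be the area measure of a metric on $\KB_b$, and let $v:\KB_b\to\overline\B$ be continuous with $|v|<1$ almost everywhere. There is a unique $a\in\B$ such that $\int v_a\,d\mu=0$. It depends continuously on $v$ in the uniform norm.
\end{lemma}

\begin{proof}
Regard $\B$ as the Klein model of the hyperbolic plane, with distance $d$, and put
$$G(a)=\int\log\frac{1-a\cdot v}{\sqrt{1-|a|^2}}\,d\mu=\int\log\frac{\cosh d(a,v)}{\cosh d(0,v)}\,d\mu .$$
Along a unit speed geodesic, $\cosh d(\cdot,v)$ is a positive multiple of $\cosh(t-t_0)$. So $G$ is strictly geodesically convex. The integrand is at least $-d(0,a)$, and also at least $d(0,a)-2d(0,v)-\log2$. Since $d(0,v)$ is bounded on a set carrying more than half of the measure, $G(a)\to\infty$ as $|a|\to1$. Thus $G$ has exactly one critical point, its minimum.

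The map $v\mapsto v_a$ is a hyperbolic isometry sending $a$ to $0$, and the gradient of $\log\cosh d(\cdot,v)$ at $0$ is $-v$. Hence $a$ is critical if and only if $\int v_a\,d\mu=0$. Finally, $G$ depends continuously on $v$, uniformly on compact subsets of $\B$. By strict convexity, so does its minimum point.
\end{proof}

\section{Quasi-periodic harmonic maps}

\subsection{The parameters}
From now on we fix $b\ge b_0$ and impose \eqref{c1}, but not \eqref{c2}. By \eqref{logK}, equation \eqref{c1} defines $m$ as a smooth, strictly decreasing function of $n\in[0,1)$. At $n=0$ it reads $\sqrt mK(m)=\pi^2/2b$. Therefore
$$0<m\le1/4,$$
with equality only if $b=b_0$ and $n=0$. Let $\alpha=2K(m)/\pi$ and $\beta=2K(n)/b$. Then \eqref{c1} says that $\alpha^2m=\beta^2\bn$, and we put
\begin{equation}\label{z}
z=\frac{\alpha^2}{\beta^2}=\frac{\bn}{m}=\Big(\frac{bK(m)}{\pi K(n)}\Big)^2 .
\end{equation}
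The last expression shows that $z$ decreases strictly from a value at least $4$ to $0$. Let $n_*\in(0,1)$ be the point where $z=1$. Then $m+n<1$ if and only if $n<n_*$. For $n\in[0,n_*]$ define
$$\rho=\sqrt{\frac{1-m-n}{\bm\bn}}\in[0,1],\qquad J=\alpha\rho .$$
We have
\begin{equation}\label{rel}
\bm\rho^2=1-\frac1z,\qquad \bm(1-\rho^2)=\frac nz,\qquad \bm J^2=\alpha^2-\beta^2,\qquad z\bm=z-1+n .
\end{equation}

\subsection{The maps}
Let $S$, $C$ and $D$ denote $\sn$, $\cn$ and $\dn$ evaluated at $(\alpha x,m)$, and put
$$Y_1=z^{-1/2}\dn(\beta y,n),\qquad Y_2=\sqrt{1-\rho^2}\,\cn(\beta y,n),\qquad r=\sqrt{1-Y_2^2}.$$
From \eqref{rel} we get
\begin{equation}\label{Y}
\begin{gathered}
r^2=\rho^2+(1-\rho^2)\sn^2(\beta y,n),\qquad Y_1^2=m+\bm Y_2^2=1-\bm r^2,\\
Y_2'^2=(\alpha^2r^2-J^2)Y_1^2,\qquad Y_1Y_1'=\bm Y_2Y_2' .
\end{gathered}
\end{equation}
Define
$$P=(h,v),\qquad h=Dr,\qquad v=(SY_1,CY_2).$$
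By \eqref{Y}, $|P|=1$. Under $(x,y)\mapsto(\pi-x,y+b)$ the functions $C$ and $Y_2$ change sign, while $S$, $D$, $Y_1$ and $r$ are unchanged. So $P$ is a map $\KB_b\to{\rm S}^2$, and it depends continuously on $n\in[0,n_*]$. If $n<n_*$, then $P$ is smooth and $h>0$. If $n=n_*$, then $h$ vanishes only on the circle $y=0$. If $n=0$, then $P$ does not depend on $y$.

For $n<n_*$ we put
$$\theta(y)=\int_0^y\frac{J\,du}{r(u)^2},\qquad \Phi=(he^{i\theta},v):\R^2\to{\rm S}^3\subset\C\times\R^2,$$
and
\begin{equation}\label{V}
V=\alpha^2+\beta^2-2\alpha^2mS^2-2\beta^2n\sn^2(\beta y,n)=2\alpha^2(D^2-\bm r^2)+\bm J^2 .
\end{equation}
The two expressions agree by \eqref{rel} and \eqref{Y}. The second one shows that $V\ge\bm J^2>0$.

\begin{prop}\label{harm}
The map $\Phi$ is harmonic. More precisely,
$$-\Delta\Phi=V\Phi,\qquad |\nabla\Phi|^2=V,\qquad |\Phi_y|^2-|\Phi_x|^2=\alpha^2-\beta^2 .$$
\end{prop}

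\begin{proof}
Write $-\Delta-V=L_x+L_y$, where
$$L_x=-\partial_x^2+2\alpha^2mS^2-\alpha^2,\qquad L_y=-\partial_y^2+2\beta^2n\sn^2(\beta y,n)-\beta^2 ,$$
and let $\psi=re^{i\theta}$. We claim that
\begin{equation}\label{eig}
\begin{aligned}
L_xD&=-\alpha^2\bm D,& L_xS&=\alpha^2mS,& L_xC&=0,\\
L_y\psi&=\alpha^2\bm\psi,& L_yY_1&=-\alpha^2mY_1,& L_yY_2&=0 .
\end{aligned}
\end{equation}
Only the equation for $\psi$ is not a classical Lam\'e equation recalled above. It is clear if $n=0$, since then $\psi=e^{i\alpha y}$. If $n>0$, then $rr'=-Y_2Y_2'$ and \eqref{Y} give
$$r'^2+J^2r^{-2}=\alpha^2(1-r^2)(1-\bm r^2)+J^2(1+\bm-\bm r^2).$$
The zeros of $r'$ are isolated, so differentiation yields
\begin{align*}
r''-J^2r^{-3}&=\big(\alpha^2(2\bm r^2-1-\bm)-\bm J^2\big)r\\
&=\big(2\beta^2n\sn^2(\beta y,n)-\beta^2-\alpha^2\bm\big)r .
\end{align*}
Since $\psi''=(r''-J^2r^{-3})e^{i\theta}$, the claim follows.

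By \eqref{eig}, $-\Delta\Phi=V\Phi$. As $|\Phi|=1$, this gives $V=|\nabla\Phi|^2$. Finally,
$$|\Phi_x|^2=\alpha^2\big(m^2S^2C^2r^2+C^2D^2Y_1^2+S^2D^2Y_2^2\big)=\alpha^2(D^2-\bm r^2),$$
and the last identity follows from \eqref{V} and \eqref{rel}.
\end{proof}

\begin{prop}\label{spec}
If $\theta(b)=2\pi$, then $\Phi$ is defined on $\KB_b$ and the metric $V(dx^2+dy^2)$ has $\lambda_1=1$. The multiplicity is four if $n>0$ and five if $n=0$.
\end{prop}

\begin{proof}
The first statement follows from $\theta(y+b)=\theta(y)+2\pi$. For the others, we must show that $L_x+L_y$ has exactly one negative eigenvalue on $\KB_b$ and compute its kernel.

Split the functions on $\KB_b$ according to their parity under $x\mapsto\pi-x$. For the even ones, the spectrum consists of the sums of a Neumann eigenvalue of $L_x$ on $[-\pi/2,\pi/2]$ and a $b$-periodic eigenvalue of $L_y$. For the odd ones, it consists of the sums of a Dirichlet eigenvalue and a $b$-antiperiodic eigenvalue. We order these eigenvalues by counting zeros, using the oscillation theorems for Sturm--Liouville and Hill operators \cite{MW}.

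The functions $D$ and $S$ have no zero and one zero in $[-\pi/2,\pi/2]$ respectively. So the first two Neumann eigenvalues are $-\alpha^2\bm$ and $\alpha^2m$. The function $Y_1$ is positive, while ${\rm Re}\,\psi$ and ${\rm Im}\,\psi$ have two zeros each in $[0,b)$. So the first three periodic eigenvalues are $-\alpha^2m$, $\alpha^2\bm$, $\alpha^2\bm$, and the next one is strictly larger. Thus the even spectrum is $-\alpha^2,0,0,0$, followed by positive numbers.

The function $C$ is positive in $(-\pi/2,\pi/2)$, so the first Dirichlet eigenvalue is $0$. The functions $\cn(\beta y,n)$ and $\sn(\beta y,n)$ have one zero each in $[0,b)$, so the first two antiperiodic eigenvalues are $0$ and $\beta^2n$. Thus the odd spectrum is nonnegative. It contains $0$ once if $n>0$ and twice if $n=0$.
\end{proof}

\section{The period map}

\begin{defn}
The {\it period map} is the function $\Theta:n\in[0,n_*)\mapsto\theta(b)$. The {\it flux} of $\Phi$ is
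$$p=J\int_0^{2\pi}D^2dx=4E(m)\rho .$$
We denote by $\EE$ and $\FF$ the energies of $\Phi$ and $P$.
\end{defn}

Since $|\nabla P|^2=V-J^2D^2/r^2$, we have
\begin{equation}\label{F}
\FF=\EE-p\Theta .
\end{equation}
Integrating the first expression in \eqref{V} shows that $\EE$ equals the right hand side of \eqref{value}, for every $n\in[0,n_*)$. Since $\bm r^2+Y_1^2=1$, the period splits as
$$\Theta=j+s,\qquad j=\bm Jb>0,\qquad s=\int_0^bY_1^2\theta'\,dy>0 .$$
We also put
$$\kappa=\frac pj=\frac{2\pi E(m)}{b\,\bm K(m)} .$$

\begin{prop}\label{period}
The period map is a decreasing homeomorphism of $[0,n_*)$ onto $(\pi,\pi/\sqrt{m(0)}\,]$, with nonzero derivative on $(0,n_*)$. Moreover $s<\pi$, the quantity $\kappa$ is an increasing function of $\Theta$, and on $(0,n_*)$
\begin{equation}\label{key}
\frac{dp}{d\Theta}>\kappa,\qquad \frac{d\EE}{d\Theta}=2p .
\end{equation}
\end{prop}

\begin{proof}
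We argue in four steps.

\noindent{\bf Step I}. We determine the end values. For $0\le y\le b/2$ put $\phi=\am(\beta y,n)$ and $\tan\phi=\rho\tan\chi$. Then $r^2=\rho^2\cos^2\phi+\sin^2\phi$ and $d\chi=\rho\,d\phi/r^2$. Hence
\begin{equation}\label{int}
\Theta=2\sqrt z\int_0^{\pi/2}\frac{d\chi}{\sqrt{1-n\sin^2\phi}},\qquad s=\frac2{\sqrt z}\int_0^{\pi/2}\sqrt{1-n\sin^2\phi}\,d\chi .
\end{equation}
Thus $s<\pi$ and $\Theta(0)=\pi/\sqrt{m(0)}$. As $n\to n_*$, we have $z\to1$, and $\phi\to0$ for each fixed $\chi<\pi/2$. So $\Theta\to\pi$.

\noindent{\bf Step II}. We differentiate $\Theta$. Let $0<n<n_*$ and $\nu=-n/(z-1)=-mn/(1-m-n)$. Then $1-n/\nu=z$ and $1-\nu=\rho^{-2}$. In the notation of \eqref{dPi},
\begin{equation}\label{ThetaPi}
\sigma=\sqrt z/\rho,\qquad \Theta=2\sigma\,\Pi(\nu,n).
\end{equation}
Put $e_1=E(m)/K(m)$ and $e_2=E(n)/K(n)$. From \eqref{dPi} and $d\nu/\nu=dn/n-dz/(z-1)$ we obtain
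\begin{equation}\label{dTheta}
d\Theta=\sqrt z\,\rho K(n)\Big(\frac{z-e_2}{z-1}\,\frac{dz}z+\frac{e_2-\bn}{n\bn}\,dn\Big).
\end{equation}
We use the parameter $t=\log(mK(m)^2)$, which differs from $\log(\bn K(n)^2)$ by a constant, and denote $d/dt$ by a dot. By \eqref{logK} and \eqref{z},
\begin{equation}\label{dots}
\dot m=\frac{m\bm}{e_1}>0,\qquad \dot n=-\frac{n\bn}{1-e_2}<0,\qquad \frac{\dot z}z=\frac n{1-e_2}-\frac{\bm}{e_1}.
\end{equation}
Let $Q=e_2-z(1-e_1)$. By \eqref{KE}, $z(1-e_1)<zm=\bn<e_2$, so $Q>0$. Substituting \eqref{dots} in \eqref{dTheta} and using \eqref{rel}, we get
\begin{equation}\label{Thetadot}
\dot\Theta=\sqrt z\,\rho K(n)\,\frac{e_1(z-1+n)-\bm(z-e_2)}{e_1(z-1)}=\frac{K(n)\,Q}{e_1\sqrt z\,\rho}>0 .
\end{equation}
Together with Step I, this proves the first assertion.

\noindent{\bf Step III}. We differentiate $p$ and $\kappa$. From $1-\rho^2=mn/(\bm\bn)$ we get
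$$\frac{2\rho\dot\rho}{1-\rho^2}=\frac1{1-e_2}-\frac1{e_1}.$$
The logarithmic derivative of $E(m)$ with respect to $t$ is $-\bm(1-e_1)/(2e_1^2)$. Using \eqref{rel}, we find
$$\dot p=\frac{2E(m)}{e_1z\rho}\Big(\frac{n}{1-e_2}\cdot\frac{e_1+e_2-1}{\bm}-\frac{(z-1)(1-e_1)}{e_1}\Big).$$
Here $e_1+e_2-1=Q+(z-1)(1-e_1)>0$, while $n>1-e_2$ and $e_1>\bm$ by \eqref{KE}. So the expression in the large parentheses is greater than $Q/\bm$. By \eqref{Thetadot} and \eqref{z},
$$\frac{dp}{d\Theta}>\frac{2E(m)}{\bm\sqrt z\,K(n)}=\kappa .$$
Next, \eqref{KE} gives
$$2m\,\frac{d\log\kappa}{dm}=1-\frac1{e_1}+\frac{1+m-e_1}{\bm}>\frac{1-e_1}{\bm}>0 .$$
Since $m$ and $\Theta$ both increase with $t$, $\kappa$ increases with $\Theta$.

\noindent{\bf Step IV}. We differentiate $\EE$. We have $\Delta\Phi\cdot\dot\Phi=0$, and $\Phi(x,y+b)$ is obtained from $\Phi(\pi-x,y)$ by multiplying the complex component by $e^{i\Theta}$. Therefore
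\[\dot\EE=2\Big[\int_0^{2\pi}\Phi_y\cdot\dot\Phi\,dx\Big]_{y=0}^{y=b}=2\dot\Theta\int_0^{2\pi}h^2\theta'\,dx=2p\,\dot\Theta .\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem A]
The solutions of \eqref{c1} in the given range correspond to $n\in[0,n_*)$. By \eqref{ThetaPi}, and by Step I for $n=0$, equation \eqref{c2} says that $\Theta=2\pi$. Since $m(0)\le1/4$, Proposition \ref{period} gives exactly one solution $n=n_b$. It is zero if and only if $m(0)=1/4$, that is, $b=b_0$. The remaining assertions follow from \eqref{V} and Proposition \ref{spec}.
\end{proof}

We write $\EE_b$ for the value of $\EE$ at $n_b$. Thus $\EE_b=\lambda_1(g_b)\Area(g_b)$.

\begin{lemma}\label{compare}
Let $n\in[0,n_*)$.

\noindent{\rm(i)} $\FF+4\pi^2p/\Theta\le\EE_b$, with equality only if $n=n_b$.

\noindent{\rm(ii)} If $j<s$, then $\FF+\pi^2p\,(1/j+1/s)<\EE_b$.
\end{lemma}

\begin{proof}
(i) By \eqref{F} and \eqref{key},
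$$\frac d{d\Theta}\Big(\FF+\frac{4\pi^2p}{\Theta}\Big)=\frac{4\pi^2-\Theta^2}{\Theta}\Big(\frac{dp}{d\Theta}-\frac p\Theta\Big).$$
The last factor is positive because $\kappa=p/j>p/\Theta$. So the function has a strict global maximum at $\Theta=2\pi$, where its value is $\EE_b$.

(ii) Since $j<s<\pi$, the number $\delta=2\pi-\Theta$ is positive. By Proposition \ref{period}, the derivative of the flux on $(\Theta,2\pi)$ exceeds the value $p/j$ of $\kappa$ at the left end. Integrating \eqref{key} twice, and using $j+\delta=2\pi-s$, we obtain
$$\EE_b>\EE+2p\delta+\frac pj\delta^2=\FF+p\Big(s+\frac{(2\pi-s)^2}{j}\Big).$$
It remains to observe that, for $j<s<\pi$,
\[s+\frac{(2\pi-s)^2}j-\frac{\pi^2}j-\frac{\pi^2}s=(\pi-s)\Big(\frac{3\pi-s}j-\frac{\pi+s}s\Big)>0 .\qedhere\]
\end{proof}

\section{The sharp upper bound}

\subsection{The test maps}
Let $n\in[0,n_*)$ and $a\in\B$, and write $T_a\circ P=(h_a,v_a)$. Since $h_a$ is a positive function on $\KB_b$, the function
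$$R_a(y)=\int_0^{2\pi}h_a(x,y)^2\,dx$$
is positive and $b$-periodic. We put
$$Z_a=\int_0^b\frac{dy}{R_a(y)},\qquad \vartheta_a(y)=\frac{2\pi}{Z_a}\int_0^y\frac{du}{R_a(u)} .$$

\begin{defn}
The {\it test map} with parameters $(n,a)$ is
$$\Psi_{n,a}=(h_ae^{i\vartheta_a},v_a):\KB_b\to{\rm S}^3 .$$
\end{defn}

It is well defined because $\vartheta_a(y+b)=\vartheta_a(y)+2\pi$. The map $\Psi_{n_b,0}$ is the closed harmonic map $\Phi$. By construction,
\begin{equation}\label{split}
\int|\nabla\Psi_{n,a}|^2=\int|\nabla(T_a\circ P)|^2+\frac{4\pi^2}{Z_a}.
\end{equation}
We estimate the two terms separately, using the notation
$$f=a\cdot v=a_1SY_1+a_2CY_2,\qquad w=1-f,\qquad A^2=a_1^2Y_1^2+a_2^2Y_2^2 .$$
By \eqref{Y},
\begin{equation}\label{A}
|a|^2-A^2=r^2(\bm a_1^2+a_2^2),\qquad A^2\le|a|^2Y_1^2<1 .
\end{equation}

\begin{prop}\label{mob}
For every $a\in\B$, the energy of $T_a\circ P$ is at most $\FF$.
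\end{prop}

\begin{proof}
Put $\xi=\bm a_1SY_2+a_2CY_1$ and $\eta=a_1CY_1-a_2SY_2$. By \eqref{Y},
$$f_x^2=\alpha^2D^2\eta^2,\qquad f_y^2=(\alpha^2r^2-J^2)\xi^2 .$$
We have the two identities
\begin{align*}
(D^2-\bm r^2)(|a|^2-f^2)&=D^2\eta^2+r^2\xi^2,\\
\bm(|a|^2-f^2)+\xi^2&=D^2(\bm a_1^2+a_2^2).
\end{align*}
To check them, compare the coefficients of $a_1^2$, $a_1a_2$ and $a_2^2$ after substituting $C^2=1-S^2$, $D^2=1-mS^2$, $Y_1^2=1-\bm r^2$ and $Y_2^2=1-r^2$. Together with \eqref{V}, they give
\begin{equation}\label{square}
V(|a|^2-f^2)-2|\nabla f|^2=J^2\big(D^2(\bm a_1^2+a_2^2)+\xi^2\big).
\end{equation}

Let $\Omega=(1-|a|^2)/w^2$ be the conformal factor of $T_a$ along $P$. Since $-\Delta f=Vf$, we have $\Delta\log w=Vf/w-|\nabla f|^2/w^2$. Hence
$$V(1-\Omega)=\frac{V(|a|^2-f^2)-2|\nabla f|^2}{w^2}-2\Delta\log w .$$
The last term integrates to zero, because $w$ is a smooth positive function on $\KB_b$. On the other hand, by \eqref{A},
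$$\frac{J^2D^2}{r^2}(1-\Omega)=\frac{J^2D^2(\bm a_1^2+a_2^2)}{w^2}-\frac{J^2D^2}{r^2}\Big(\frac{1-A^2}{w^2}-1\Big).$$
Subtracting, integrating and using \eqref{square}, we obtain
$$\FF-\int|\nabla(T_a\circ P)|^2=\int\frac{J^2\xi^2}{w^2}+\int\frac{J^2D^2}{r^2}\Big(\frac{1-A^2}{w^2}-1\Big).$$
In the last term, the integral in $x$ is nonnegative for each $y$, by the lower bound in Lemma \ref{avg}.
\end{proof}

\begin{prop}\label{energy}
The energy of $\Psi_{n,a}$ is at most $\EE_b$, with equality only if $n=n_b$ and $a=0$.
\end{prop}

\begin{proof}
Put $\varepsilon=1-|a|^2$. The upper bound in Lemma \ref{avg} and \eqref{A} give
$$R_a\le\frac{\varepsilon r^2}{(1-A^2)^2}\int_0^{2\pi}D^2dx\le\frac{\varepsilon p}{\theta'\,(1-|a|^2Y_1^2)^2}.$$
By the Cauchy--Schwarz inequality for the measure $\theta'dy$,
$$pZ_a\ge\frac1\varepsilon\int_0^b(1-|a|^2Y_1^2)^2\theta'\,dy\ge\frac{(\Theta-|a|^2s)^2}{\varepsilon\Theta}=\frac{(j+\varepsilon s)^2}{\varepsilon(j+s)} .$$

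Suppose that $j\ge s$. Since
$$(j+\varepsilon s)^2-\varepsilon(j+s)^2=(1-\varepsilon)(j^2-\varepsilon s^2),$$
we get $pZ_a\ge\Theta$, with strict inequality if $a\ne0$. The assertion follows from \eqref{split}, Proposition \ref{mob} and Lemma \ref{compare}(i).

Suppose that $j<s$. From $(j+\varepsilon s)^2\ge4\varepsilon js$ we get $4\pi^2/Z_a\le\pi^2p\,(1/j+1/s)$. By \eqref{split}, Proposition \ref{mob} and Lemma \ref{compare}(ii), the energy is less than $\EE_b$.
\end{proof}

\subsection{The proof of Theorem B}

\begin{proof}
Let $g=\omega\,(dx^2+dy^2)$ be a conformal metric on $\KB_b$, with area measure $\mu$. In three steps we find a translate of a test map with zero mean.

\noindent{\bf Step I}. We center the last two components. For $(n,\tau)\in[0,n_*]\times\R$, Lemma \ref{center} gives a unique $a=a(n,\tau)\in\B$ such that
$$\int v_a(x,y-\tau)\,d\mu=0,$$
and $a$ is continuous in $(n,\tau)$. Translation by $b$ changes the sign of the last component of $P$ and fixes the others. By uniqueness, replacing $\tau$ with $\tau+b$ replaces $(a_1,a_2)$ with $(a_1,-a_2)$. It therefore leaves $h_a(x,y-\tau)$ unchanged, and for $n<n_*$ also $R_a$ and $\vartheta_a$. In particular, $a(n,\tau)$ stays in a compact subset of $\B$, and
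$$c(n,\tau)=e^{2\pi i\tau/b}\int h_a(x,y-\tau)\,e^{i\vartheta_a(y-\tau)}\,d\mu,\qquad a=a(n,\tau),$$
is a continuous complex function on $[0,n_*)\times\R/b\mathbb Z$.

\noindent{\bf Step II}. We show that $c(0,\cdot)$ is constant. For $n=0$ the map $P$ does not depend on $y$. So $a$ does not depend on $\tau$, $R_a$ is constant and $\vartheta_a(y)=2\pi y/b$. Hence $c(0,\tau)=\int h_ae^{2\pi iy/b}d\mu$.

\noindent{\bf Step III}. We compute the limit of $c$ as $n\to n_*$. The map $P$ is even in $y$. So $R_a$ is even and $b$-periodic, which gives $\vartheta_a(b/2)=\pi$. By Step I, $R_a/r^2$ lies between two positive constants independent of $n$, $\tau$ and $y$. Since $\int_0^br^{-2}dy=\Theta/J\to\infty$, we have $Z_a\to\infty$ uniformly in $\tau$. On compact subsets of $(0,b)$, the function $r^2\ge\sn^2(\beta y,n)$ stays bounded away from zero. Therefore $\vartheta_a\to\pi$ uniformly on these subsets, and uniformly in $\tau$. It follows that $c$ extends continuously to $n=n_*$, with
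$$c(n_*,\tau)=-e^{2\pi i\tau/b}\int h_a(x,y-\tau)\,d\mu .$$
The integral is positive, so this loop winds once around $0$.

\noindent{\bf Conclusion}. A constant loop is not homotopic in $\C\setminus\{0\}$ to a loop with winding number one. So $c(n,\tau)=0$ for some $n<n_*$ and some $\tau$. With $a=a(n,\tau)$, all four components of $\Psi(x,y)=\Psi_{n,a}(x,y-\tau)$ have zero mean with respect to $\mu$. The variational characterization of $\lambda_1$, the conformal invariance of the energy and Proposition \ref{energy} give
$$\lambda_1(g)\Area(g)=\lambda_1(g)\int|\Psi|^2d\mu\le\int|\nabla\Psi|^2\le\EE_b .$$
By Theorem A, equality holds for the multiples of the translates of $g_b$. Hence $\Lambda_1(b)=\EE_b$, which is \eqref{value}.

Conversely, suppose that equality holds for $g$. Then $n=n_b$ and $a=0$, so $\Psi(x,y)=\Phi(x,y-\tau)$. Moreover, each nonzero component of $\Psi$ minimizes the Rayleigh quotient, so $-\Delta\Psi=\lambda_1(g)\,\omega\,\Psi$. By Proposition \ref{harm}, $\lambda_1(g)\,\omega(x,y)=V(x,y-\tau)$.
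\end{proof}

\begin{remark}
The proof applies to every bounded measurable density $\omega$ that is positive almost everywhere. In particular, the uniqueness statement includes the maximal metrics with conical singularities allowed in \cite{Pe}. On a long Klein bottle such singularities do not occur.
\end{remark}

\section{Symmetry breaking}

\subsection{The proof of Theorem C}

\begin{proof}
{\bf Part I}. Let $b>b_0$. A Killing field of the lift of $g_b$ to the covering torus is conformal, hence constant. Since $m>0$ and $n_b>0$, the function $V$ is the sum of a nonconstant periodic function of $x$ and a nonconstant periodic function of $y$. No nonzero constant field annihilates such a sum. So the isometry groups of $g_b$ and of its lift are compact Lie groups of dimension zero. By Theorem B, the same holds for every maximal metric.

\noindent{\bf Part II}. By \eqref{Thetadot} and the implicit function theorem, $n_b$ is smooth in $b>b_0$. Hence the maps $\widehat\Phi(x,y)=\Phi(x,by)$ form a smooth family on the fixed surface $\KB_1$, and
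$$\EE_b=\int_{\KB_1}\big(b|\widehat\Phi_x|^2+b^{-1}|\widehat\Phi_y|^2\big)dx\,dy .$$
Since $\Phi$ is harmonic, only the explicit dependence on $b$ contributes to the derivative. By Proposition \ref{harm},
$$\frac{d\EE_b}{db}=\frac1b\int\big(|\Phi_x|^2-|\Phi_y|^2\big)=-2\pi(\alpha^2-\beta^2)<0 .$$

\noindent{\bf Part III}. Fix a small $n>0$. Then $\Theta(n)<2\pi$ for $b=b_0$, and hence for $b$ close to $b_0$. For these $b$ we have $n_b<n$. So $n_b\to0$ and $m\to1/4$ as $b\to b_0^+$. Therefore $\Lambda_1$ is right continuous at $b_0$, and its derivative tends to $-\frac32\pi\alpha^2=-6K(1/4)^2/\pi$. Since $b_0$ is a maximum point of $\Lambda_1$ on $(0,\infty)$, a nonzero right derivative excludes differentiability.
\end{proof}

\subsection{The two ends of the family}
For $b=b_0$ we have $(m,n)=(1/4,0)$. By Landen's transformation, \eqref{value} becomes
$$\Lambda_1(b_0)=2\pi\big(8E(1/4)-3K(1/4)\big)=12\pi E(8/9)\approx13.365\,\pi .$$
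So $g_{b_0}$ is the metric of \cite{JNP,EGJ}, up to scale and translation.

At the other end,
$$\Lambda_1(b)=8\pi+\frac{2\pi^3}{b}+O(b^{-2})\qquad\text{as }b\to\infty .$$
Indeed, at $n=n_*$ we have $m+n=1$ and $b=\pi K(n)/K(m)$, so $\EE\to8\pi$ as $n\to n_*$ by Legendre's relation. By \eqref{key},
$$\Lambda_1(b)=8\pi+2\int_\pi^{2\pi}\kappa\,(\Theta-s)\,d\Theta .$$
The following estimates are uniform on the interval of integration. By \eqref{c1}, $m=O(b^{-2})$, so $\kappa=2\pi/b+O(b^{-3})$. From $j=\bm\alpha\rho b<2\pi$ we get $\rho=O(b^{-1})$ and $z=1+O(b^{-2})$. Finally, by \eqref{int},
$$\pi>s\ge\frac2{\sqrt z}\int_0^{\pi/2}\cos\phi\,d\chi=\frac{2\arccos\rho}{\sqrt{z(1-\rho^2)}}=\pi-O(b^{-1}),$$
and the expansion follows.

\begin{remark}
If $b<b_0$, then $m(0)>1/4$ and the period map stays below $2\pi$. None of the maps $\Phi$ closes on $\KB_b$, so these classes require a different family.
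\end{remark}

\end{document}
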